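\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Chisini's Conjecture for normal surfaces]
{On Chisini's Conjecture for projections of normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a normal projective surface of degree at least five which
is not a cone is determined, together with its general projection onto
the plane, by the discriminant curve of this projection. The
singularities of the surface are arbitrary. If the surface does not lie
in $\PP^3$, then the projection is the only covering of degree greater
than two that is simply branched along this curve.
\end{abstract}

\maketitle

Let $B$ be a hypersurface in a complex projective space or Grassmannian
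$M$. We call a finite morphism $f:X\to M$ of degree $k$ a {\it simple
covering with discriminant $B$} if

$(i)$ $X$ is an irreducible normal variety;

$(ii)$ $f$ is \'etale outside $B$;

$(iii)$ the monodromy of every meridian of $B$ is a transposition.

\noindent
Nothing is assumed about the singularities of $X$ or $B$. Two coverings
are {\it equivalent} if they are isomorphic over $M$. Equivalence
classes of simple coverings correspond to conjugacy classes of
epimorphisms $\pi_1(M\setminus B)\to\Sym_k$ taking meridians to
transpositions. For $k\geq3$ a simple covering has no non-trivial
automorphisms.

Let $S\subset\PP^N$ be a normal surface, always assumed irreducible and
not contained in a hyperplane. A {\it general projection} $f:S\to\PP^2$
is a linear projection whose center belongs to a sufficiently small
non-empty Zariski open subset of the Grassmannian, depending only on $S$.

Chisini's Conjecture \cite{Chi} concerns {\it generic coverings}, that
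is, simple coverings of $\PP^2$ by smooth surfaces whose discriminant
curves have only nodes and cusps. It says that such a covering is
determined by its discriminant curve if its degree is at least $5$.
Kulikov \cite{Ku1} and Nemirovski \cite{Nem} proved this in degree at
least $12$. Kulikov \cite{Ku2} then proved that a generic projection of a
{\it smooth} surface, other than the Veronese surface, is the only {\it
generic} covering with its discriminant curve. These results are carried
over to smooth varieties of higher dimension in \cite{Ku4}, and a
reconstruction algorithm for surfaces with ordinary singularities is
given in \cite{GLSV}. For smooth surfaces and certain more complicated
discriminant curves there are uniqueness theorems in degree at least
$12$, under conditions on the local structure of the coverings
\cite{MP}, \cite{Ku3}. For surfaces with $A$-$D$-$E$ singularities, a
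numerical criterion was found in \cite{KK} and applied to pluricanonical
projections.

Our purpose is to free the theorem of \cite{Ku2} from its restrictions on
singularities.

\begin{thm}\label{main}
Let $S\subset\PP^N$ be a normal surface of degree $m\geq5$ which is not a
cone, and let $B$ be the discriminant curve of a general projection
$f:S\to\PP^2$. A covering $f':X\to\PP^2$ with discriminant curve $B$ is
equivalent to $f$ in each of the following cases:

{\rm (a)} $f'$ is a general projection of a normal surface $X$, of any
degree and in any projective space;

{\rm (b)} $N\geq4$ and $f'$ is any simple covering of degree at least $3$.
\end{thm}

Both conditions on $S$ are necessary. The Veronese surface is a
counterexample of degree $4$ \cite{Cat}. For the cone over a rational
normal curve of degree $m\geq3$, the curve $B$ consists of $2m-2$
concurrent lines. It records only the critical values of a general
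rational function of degree $m$, and these do not determine the function
up to equivalence. In (b) one must exclude degree $2$, since the double
plane always exists. Statement (b) also holds for smooth surfaces in
$\PP^3$ (Corollary \ref{smooth}). For singular surfaces in $\PP^3$ we
prove (a), but leave (b) open.

\medskip\noindent{\it Proof of Theorem \ref{main}.}
We never examine the coverings over the images of the singular points of
$S$. Instead we move the center of projection onto the surface. The
discriminant curve then acquires a double line which misses these
points, and we work along this line. A first degeneration of this kind
shows that $f'$ extends to a Grassmannian of lines. A second one
identifies the extension with the incidence covering. As in \cite{Ku1},
Hodge's Index Theorem is used, but here it is applied to curves over the
double line. Extension of coverings to a dual plane was studied, for
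smooth covering surfaces, in \cite{BL}.

If $N\geq4$, let $S_1\subset\PP^4$ be a general projection of $S$. The map
$S\to S_1$ is an isomorphism outside a finite set. Let
$\nu:S\to\overline S\subset\PP^3$ be its composition with the projection
from a general point $c\in\PP^4$. If $N=3$, let $\nu$ be the identity.
There is a finite set $Z\subset\overline S$, containing
$\nu(\operatorname{Sing}S)$, outside which $\nu$ is an immersion and
$\overline S$ has at most two sheets, meeting transversally.

The surface $\overline S$ is not a cone, since otherwise infinitely many
lines of $S$ would pass through one point. It is not a tangent
developable, whose normalization fails to be immersed along a curve. So
its dual variety is a surface. By biduality, for a general point
$p\in\overline S$ the tangent plane $\Pi_p$ misses $Z$ and is tangent only
at $p$, and the second fundamental form at $p$ is non-degenerate.

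Let $G$ be the Grassmannian of lines in $\PP^3$ and $T\subset G$ the
irreducible hypersurface which is the closure of the set of tangent lines
of $\overline S$. Denote by $P_o\subset G$ the plane of lines through a
point $o$, and by $\check\Pi\subset G$ the plane of lines in a plane
$\Pi$. For general $\Pi$, the curve $T\cap\check\Pi$ is dual to
$\overline S\cap\Pi$. Its degree is
$$2d=2m+2g-2\geq8,$$
where $g$ is the genus of a hyperplane section of $S$. For general $o$,
the projection $f_o:S\to P_o$ is a simple covering with irreducible
discriminant curve $B_o=T\cap P_o$ of degree $2d$. (Only the inequality
$2d\geq8$ has used $m\geq5$ so far.) It is the restriction of the {\it
incidence covering}
$$\{(p,\ell)\in S\times G\mid \nu(p)\in\ell\}\to G.$$
We may assume that $f=f_o$.

Let $\ell\not\subset\overline S$ be a line missing $Z$, and let $e_i$ be
the multiplicities of the points of the scheme $\nu^{-1}(\ell)$. Put
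$\delta(\ell)=\sum(e_i-1)$. The sheets of $\overline S$ cut Weierstrass
polynomials of degrees $e_i$ on the lines near $\ell$. The product of
their discriminants is a local equation of $T$. It is reduced, since
$\delta=1$ for a general tangent line.

The first lemma is the classical count of foci, which is used for a
similar purpose in \cite{CF}.

\begin{lem}\label{foci}
Apart from a family of dimension at most one, the lines with
$\delta\geq3$ lie in finitely many planes $\Pi_0$, for which the divisors
$\nu^*\Pi_0$ are not reduced.
\end{lem}

\begin{proof}
Consider an irreducible two-dimensional family of such lines. If they do
not fill $\PP^3$, then they sweep out a plane whose general line is
tangent to $\overline S$, so the section by this plane is not reduced.

Suppose that they fill $\PP^3$, and let $\ell$ be a general member. The
points with $e_i\geq2$ have distinct images $t_i\in\ell$, because only the
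tangents of the double curve touch two sheets at one point. The tangent
space of the family is spanned by two sections $v_1,v_2$ of the normal
bundle $\mathcal O_\ell(1)^{\oplus2}$, and
$v_1\wedge v_2\in H^0(\mathcal O_\ell(2))$ is not zero. Let $F_i$ be an
equation of the $i$-th sheet. Since $e_i$ is constant in the family, the
functions $dF_i(v_1)$, $dF_i(v_2)$ and $dF_i(\partial/\partial t)$ on
$\ell$ vanish at $t_i$ to order at least $e_i-1$. As $dF_i\neq0$, so does
$v_1\wedge v_2$. Hence $\delta(\ell)\leq2$, a contradiction.
\end{proof}

\begin{lem}\label{pencil}
Let $p\in\overline S$ be general and let $L\subset P_p$ be the pencil of
tangent lines at $p$. Then $T|_{P_p}=2L+B'$, where $B'$ is a reduced curve
which is smooth at its points on $L$. It meets $L$ transversally, except
for simple tangencies at the asymptotic lines not contained in
$\overline S$, of which there are at most two.
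\end{lem}

\begin{proof}
Let $\ell\in L$ and $\ell\not\subset\overline S$. By Lemma \ref{foci}, the
multiple part of $\nu^{-1}(\ell)$ is $2p$, $2p+2p'$ or $3p$. On the lines
through $p$, the Weierstrass polynomial at $p$ is $t(t+s)$ in the first
two cases and $t(t^2+ut+s)$ in the third. Here $s$ is a local equation of
$L$. In the third case $(u,s)$ are local coordinates on $P_p$, since the
second fundamental form is non-degenerate. The discriminants are $s^2$
and $s^2(u^2-4s)$. The discriminant at $p'$ defines a smooth curve tangent
to the pencil of lines through $p$ in $\Pi_{p'}$. This curve is
transversal to $L$, since $\Pi_{p'}\neq\Pi_p$.

It remains to treat the case when a line $\ell_0\in L$ lies on
$\overline S$. Then $S$ is the birational image of a $\PP^1$-bundle whose
fibres go to lines. The map is finite, as $S$ is not a cone, so by
normality $S$ is a smooth scroll. Let $F$ be the ruling over $\ell_0$. We
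have $\nu^*\Pi_p=F+C'$, where $C'$ is a section of genus $g$ and degree
$m-1$. The hyperplanes through $F$ cut a residual system without base
points and of self-intersection $m-2$. By Bertini's Theorem,
$\nu^{-1}(\ell_0)$ consists of $F$ and $m-2$ distinct further points.
So the projection $C'\to L$ from $p$, of degree $m-2$, is unramified over
$\ell_0$. Its $2d-4$ ramification points give $2d-4$ lines of type
$2p+2p'$. Together with the second asymptotic line, they account for all
$2d-2$ intersections of $B'$ with $L$. Therefore $\ell_0\notin B'$.

Finally, $B'$ is reduced because each of its components meets $L$.
\end{proof}

If curves $B_\eps$ tend to a curve $B_0$, then a compact deformation
retract of the complement of $B_0$ misses $B_\eps$ for small $\eps$. So
the monodromy of a covering branched along $B_\eps$ induces a
representation of the fundamental group of the complement of $B_0$. We
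call it the {\it specialization} of the monodromy.

\begin{lem}\label{extend}
For general $o$, the map
$\pi_1(P_o\setminus B_o)\to\pi_1(G\setminus T)$ is surjective, and every
simple covering of $P_o$ with discriminant $B_o$ and degree $k\geq3$,
$k\neq4$, extends to a simple covering of $G$ with discriminant $T$.
\end{lem}

\begin{proof}
Let $I=\{(o,\ell)\mid o\in\ell\}$, with projections $\alpha:I\to\PP^3$ and
$\beta:I\to G$, and put $\widetilde T=\beta^{-1}(T)$. Choose a surface
$\Sigma\not\supset\overline S$ such that the curves $B_o$ are reduced and
the pairs $(P_o,B_o)$ form a topologically locally trivial family over
$U=\PP^3\setminus(\overline S\cup\Sigma)$. The group $\pi_1(U)$ is normally
generated by meridians. These lift to loops which are contractible in the
$\PP^1$-bundle $I\setminus\widetilde T$ over $G\setminus T$. This gives
the surjectivity.

For $o\in U$, take the disjoint union of the finitely many non-equivalent
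simple coverings of degree $k$ with discriminant $B_o$. This union has no
non-trivial automorphisms. Therefore these unions glue to an unramified
covering $\mathcal X$ of $\alpha^{-1}(U)\setminus\widetilde T$. It is
enough to show that $\mathcal X$ is unramified along
$\alpha^{-1}(\overline S)$ and $\alpha^{-1}(\Sigma)$, for then it extends
to $I\setminus\widetilde T$ and descends to $G\setminus T$.

Let $o$ tend to a general point $p\in\overline S$ along a transversal
disc, so that $B_o$ tends to $2L+B'$. On a general line of the plane
exactly two branch points come together. Let $\mu_1,\mu_2$ be the
corresponding adjacent meridians, and let $\varphi$ be the monodromy of
one of our coverings. We claim that
\begin{equation}\label{equal}
\varphi(\mu_1)=\varphi(\mu_2).
\end{equation}
The specialization $\varphi_0$ takes the meridians of $B'$ to
transpositions and a meridian of $L$ to $\kappa=\varphi(\mu_1\mu_2)$. If
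(\ref{equal}) fails, then $\kappa$ is a $3$-cycle or a product of two
disjoint transpositions. By Lemma \ref{pencil}, the local monodromy group
at a point of $L\cap B'$ is generated by $\kappa$ (transported along $L$)
and a transposition $\tau$. At a transversal point $\tau$ commutes with
$\kappa$. At a point of tangency $(\kappa\tau)^2$ commutes with $\kappa$
and $\tau$. The last relation fails for $\kappa=(123)$, $\tau=(14)$ and
for $\kappa=(12)(34)$, $\tau=(15)$. So in all cases $\tau$ preserves the
support of $\kappa$.

Consequently, in the normal (possibly disconnected) covering defined by
$\varphi_0$, the ramified components over $L$ do not meet the unramified
ones. But the preimage of $L$ is ample, hence connected, in each connected
component of this covering. So the support of $\kappa$ is invariant under
the image of $\varphi_0$. It is also invariant under $\varphi(\mu_1)$ and
$\varphi(\mu_2)$, hence under $\Sym_k$. As $k\neq4$, we get that $k=3$ and
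$\kappa$ is a $3$-cycle. Then $\kappa$ commutes with no transposition.
But $\deg B'\geq6$, so $B'$ meets $L$ transversally somewhere. This
contradiction proves (\ref{equal}).

When $o$ goes round $p$, the generators on our line are changed by a power
of the half-twist of $\mu_1,\mu_2$. By (\ref{equal}), this leaves every
$\varphi$ unchanged. Hence $\mathcal X$ extends to an unramified covering
of $J=I\setminus(\widetilde T\cup\alpha^{-1}(\Sigma))$.

Let $G^0\subset G$ be the set of lines meeting $\Sigma$ in $\deg\Sigma$
distinct points. Over $G^0$, the map
$I\setminus\alpha^{-1}(\Sigma)\to G$ is a fibre bundle with fibre
$\ell\setminus\Sigma$. So the image $K$ of $\pi_1(\ell\setminus\Sigma)$ is
normal in $\pi_1(J)$. The planes which do not cut $\Sigma$ in a reduced
curve form a family of dimension at most one. Thus $\Pi_p$ is not among
them, and a general line of the pencil $L$ lies in $G^0$. Therefore $G^0$
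contains a smooth point of $T$. Over a small ball around this point, $J$
is a product, so a meridian of $\widetilde T$ centralizes $K$. Since $K$
is normal and $\widetilde T$ is irreducible, all its meridians centralize
$K$. Hence so does the image of $\pi_1(P_o\setminus B_o)$.

Thus $K$ acts by automorphisms of the restriction of $\mathcal X$ to
$P_o\setminus B_o$, and so it acts trivially. As $K$ contains the meridians
of all components of $\alpha^{-1}(\Sigma)$, the lemma follows.
\end{proof}

On a covering of a plane, $H$ will denote the class of the preimage of a
line.

\begin{lem}\label{scroll}
Let $Y\to\PP^2$ be a simple covering of degree $b$. Suppose that the smooth
locus of $Y$ contains a smooth rational curve $A$ with $A^2=0$ and
$H\cdot A=1$. Then $Y$ is a $\PP^1$-bundle over a smooth curve, of genus
$g'$ say. If the discriminant curve contains no line, then it is
irreducible, of genus $g'$, degree $2b+2g'-2$ and class $b$.
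\end{lem}

\begin{proof}
On the minimal resolution of $Y$, the curve $A$ is a fibre of a ruling, and
the exceptional curves lie in fibres. Since $H\cdot A=1$, each fibre has
exactly one non-exceptional component, and its multiplicity is one. A
reducible fibre would therefore contain an exceptional $(-1)$-curve, which
is impossible. So $Y$ is a $\PP^1$-bundle.

The ramification curve $R\sim K_Y+3H$ satisfies $R\cdot A=1$. If it
contains no fibre, then it is a section, and it normalizes the discriminant
curve. The fibres are mapped to the tangent lines of this curve, so its
class is $b$. Its degree is given by Hurwitz's formula.
\end{proof}

In the next lemma $M$ is $G$ or $\PP^3$, and $X\to M$ is a simple covering
of degree $k\geq3$ with discriminant $D$, where $D=T$ if $M=G$. Let
$P\subset M$ be a plane with $D|_P=2L+B'$, where $L$ is a line and
$B'\not\supset L$ is reduced. Assume that each point of $L$ is of one of
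two types:

$(\mathrm I)$ $D$ is locally a union of smooth sheets, exactly one of which
contains $L$, and the local monodromy group is abelian;

$(\mathrm{II})$ $D$ is locally the discriminant of $t^3+ut^2+st+v$, where
$(u,s,v)$ is a submersion which maps $P$ isomorphically onto $\{v=0\}$.

Let $Y\to P$ be the normal covering, possibly disconnected, which coincides
with $X$ over $P\setminus D$. It is unramified at a general point of $L$.
Write the preimage of $L$ as $\widetilde L+A$, where $\widetilde L$ is
formed by the two sheets interchanged by the local meridian of $D$. Thus
$H\cdot\widetilde L=2$.

\begin{lem}\label{sheets}
The divisors $\widetilde L$ and $A$ are Cartier. They meet only over points
of type $(\mathrm{II})$, at most once over each, transversally and at
smooth points of $Y$. If $k=3$, then $Y$ is smooth along $A$.

If $Y$ is disconnected, then it has two components $Y_1,Y_2$, and
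$\widetilde L=L_1+L_2$ with $L_i\simeq\PP^1$ in the smooth locus of $Y_i$.
Moreover, $L_i^2=1-L_i\cdot A$, and if $L_i\cdot A=0$, then $Y_i$ has
degree one over $P$.
\end{lem}

\begin{proof}
At a point of type $(\mathrm I)$ the two distinguished sheets form an orbit
of the local monodromy group, so they are separated from the others. At a
point of type $(\mathrm{II})$ this group is generated by two transpositions
satisfying the braid relation. If they are equal, the same conclusion
holds. If not, then $X$ is locally the covering $t^3+ut^2+st+v=0$ together
with trivial sheets. Over $P$ it gives the two smooth surfaces $t=0$ and
$s=-t(t+u)$. On the second one, $\widetilde L=\{t=0\}$ and $A=\{t+u=0\}$.
This proves the first part.

Move a general line of $P$ to a general line of $M$. We see that $\Sym_k$
is generated by the monodromy group of $Y$ and the transposition of the two
distinguished sheets. So a disconnected $Y$ has two components, each
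containing one of these sheets. Smoothness along $L_i$ follows from the
local description, and $L_i\cdot(L_i+A)=L_i\cdot H=1$. The last assertion
holds because the preimage of $L$ in $Y_i$ is connected.
\end{proof}

We need one more lemma, in order to verify condition $(\mathrm I)$ for
surfaces which are touched by hyperplanes along moving curves.

\begin{lem}\label{trope}
Let $N\geq4$, and let $\{h_t\}$ be an irreducible one-dimensional family of
hyperplanes of $\PP^4$, not a pencil, which cut non-reduced divisors on
$S$. Suppose that $c$ is a general point of a general member $h=h_{t_0}$,
and let $\Pi_0\subset\PP^3$ be the image of $h$. Then every simple covering
of $G$ with discriminant $T$ has abelian local monodromy group at a general
line of $\Pi_0$.
\end{lem}

\begin{proof}
Let $\Gamma_t\subset S_1$ be the union of the multiple components of the
section by a general $h_t$. None of them is fixed, since otherwise all
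$h_t$ would contain a fixed tangent plane. Regard $h_t$ as a linear form
and differentiate the identity $h_t(q(t))=0$, where $q(t)\in\Gamma_t$. We
find that $\Gamma_t$ lies in the plane $\Lambda_t=\{h_t=h_t'=0\}$. The map
$\{(t,q)\mid q\in\Lambda_t\}\to\PP^4$ is an immersion outside the lines
$\lambda_t=\{h_t=h_t'=h_t''=0\}$. A singular point of $S_1$ lying on a
general $\Gamma_t$ lies on all $h_t$, and hence on $\lambda_t$. So the
surface $\{(t,q)\mid q\in\Gamma_t\}$ is mapped locally isomorphically onto
a smooth part of $S_1$ at the points of
$\Gamma_{t_0}\setminus\lambda_{t_0}$. By generic smoothness,
$\Gamma=\Gamma_{t_0}$ is smooth outside $\lambda=\lambda_{t_0}$. By Taylor's
formula, $h$ is there the product of $(t-t_0)^2$ and a unit. We identify
$\Lambda_{t_0}$ with $\Pi_0$ and put $r=\deg\Gamma$.

If $\Gamma$ contains a line, then $S$ is a smooth scroll. A hyperplane
tangent to it along a curve other than a ruling would contain all rulings,
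so $\Gamma$ consists of general rulings. These are disjoint on $S_1$, so
$r=1$ and there is nothing to prove. Assume now that $\Gamma$ contains no
line.

Choose affine coordinates $x,y,z$ such that $\Pi_0=\{z=0\}$, the line
$\lambda$ is at infinity, and the vertical lines $x=a$ of $\Pi_0$ pass
through a general point of $\lambda$. Let $y_1(a),\dots,y_r(a)$ be the
branches of $\Gamma$. Denote by $B_\eps\subset\mathbb C^2$ the curve of
those $(a,\eta)$ for which the line
$$x=a,\qquad z=\eps(y-\eta)$$
belongs to $T$. At a general vertical line of $\Pi_0$, the hypersurface $T$
consists of $r$ smooth pairwise transversal sheets through $\check\Pi_0$.
They give the branches $\eta=y_j(a)+O(\eps)$ of $B_\eps$. So the equation
of $B_\eps$, divided by $\eps^r$, tends to $\theta(a)\prod(\eta-y_j(a))$,
where $\theta$ is a non-zero polynomial. That is, $B_\eps$ tends to the
union of $\Gamma$ and some vertical lines.

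The local monodromy group $F$ in question is generated by the $r$
transpositions on a general line $a=\mathrm{const}$. Their product $\omega$
is central in $F$, as for any ordinary $r$-fold point. The group $F$ is the
product of the symmetric groups of its orbits. Call an orbit {\it large} if
it has at least three elements; then $\omega$ acts trivially on the large
orbits. We have to show that there are none.

The specialized monodromy group normalizes $F$. It is generated by $F$ and
the monodromies $\kappa$ of the meridians of the vertical lines $V$, taken
at a large value of $\eta$. We claim that each $\kappa$ acts trivially on
the large orbits. If $V$ is transversal to $\Gamma$, this is clear, since
$\kappa$ centralizes $F$.

Otherwise $V$ is a general tangent of a component of $\Gamma$, with point
of contact $(a_0,\eta_0)$. Near this point the sheet of $\overline S$ is
$z=w(x,y)^2$, where $w$ is a local equation of $\Gamma$. The corresponding
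part of $B_\eps$ is parametrized by the points $(a,y)$ with
$$2ww_y=\eps,\qquad\text{where}\quad \eta=y-w^2/\eps .$$
Since $w$ and $w_y$ are local coordinates, it is the image of an annulus.
One end follows $\Gamma$. The other follows a parabola
$(a-a_0)^2=\mathrm{const}\cdot\eps(\eta-\eta_0)$, which tends to $2V$.

Take a bidisc $|a-a_0|\leq\rho$, $|\eta|\leq\rho'$ with $\rho$ small and
$\rho'$ large, then a sufficiently small $\eps$, and a base point on the
corner torus. The vertical disc through the base point carries
transpositions $\sigma,\sigma'$ from the first end of the annulus, and
$\sigma_3,\dots,\sigma_r$ from the other branches of $\Gamma$. We choose
the paths to the latter outside a small disc around $\eta_0$ containing the
first two points. The horizontal disc carries transpositions $\tau,\tau'$
from the second end, and $\kappa$ is their product. With suitable
numbering, we have:

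\begin{itemize}
\item[(A)] $\tau$ and $\tau'$ commute with $\sigma_3,\dots,\sigma_r$;
\item[(B)] $\kappa\sigma\kappa^{-1}=\sigma'$ and
$\omega\tau\omega^{-1}=\tau'$;
\item[(C)] $\tau$ is conjugate to $\sigma$ in the group generated by all
these transpositions.
\end{itemize}

Indeed, (A) holds because both halves of the parabola cross the other
branches transversally. Relations (B) hold because a circuit of either
boundary circle performs a half-twist on the corresponding pair of points.
For (C), note that the boundary of the bidisc is a union of two solid tori,
in each of which $B_\eps$ is a closed braid. So our transpositions generate
the monodromy group over the boundary. This is the monodromy group over the
whole bidisc, since a connected finite normal covering of a bidisc has
connected boundary. Now (C) follows from the connectedness of the annulus.

By (B), either both or neither of $\sigma,\sigma'$ are supported in large
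orbits. If neither is, then the symmetric groups of the large orbits are
generated by some of the $\sigma_j$, $j\geq3$. By (A), $\kappa$ then acts
trivially on these orbits. If both are, then $\omega$ is a product of
transpositions of two-element orbits, each of which is some $\sigma_j$ with
$j\geq3$. By (A) and (B), we get $\tau'=\tau$, $\kappa=1$ and
$\sigma'=\sigma$. This proves the claim.

In the second case $\tau$ does not commute with $\sigma$. Otherwise $\tau$
would be central in the group in (C), and so $\sigma=\tau$ would be central
in $F$. Thus we can write $\sigma=(12)$ and $\tau=(13)$, and (A) gives
\begin{equation}\label{orbit}
\text{the orbit of $1$ under $\langle\sigma_3,\dots,\sigma_r\rangle$ is
contained in $\{1,3\}$.}
\end{equation}

Suppose that there is a large orbit, with $b\geq3$ elements. Since $\omega$
and all $\kappa$ act trivially on it, it defines a simple covering
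$Y\to\Pi_0$ of degree $b$, whose discriminant $\Gamma'$ is a union of
components of $\Gamma$. Let $V$ be a vertical tangent of $\Gamma'$. By
(\ref{orbit}), its preimage consists of two smooth curves $A$ and $A'$ with
$H\cdot A\leq2$. They lie in the smooth locus of $Y$ and meet transversally
at one point, so $A^2=H\cdot A-1$.

If neither curve has degree one, then $A^2=1$, and Hodge's Index Theorem
gives $b=4$. The $\sigma_j$ acting on the orbit are then $(13)$ and $(24)$,
and they have the same image under $\Sym_4\to\Sym_3$. Passing to the
corresponding triple covering, we may therefore assume in all cases that
$H\cdot A=1$ and $A^2=0$.

By Lemma \ref{scroll}, the curve $\Gamma'$ is irreducible, of class $b$,
genus $g'$ and degree $r'=2b+2g'-2$. Let $m_1,\dots,m_n$ be the
multiplicities of its singular branches. Pl\"ucker's formula gives
$$\sum(m_i-1)=2r'+2g'-2-b=r'+b+4g'-4,$$
so $n\geq1$. All these branches are centered on the line $\lambda$, so
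$\sum m_i\leq r'$. Hence $b+4g'-4+n\leq0$. This forces $b=3$, $g'=0$, $n=1$
and $m_1=r'=4$. But an irreducible quartic has no point of multiplicity
four.
\end{proof}

{\it Case $N\geq4$.} Let $f'$ be a simple covering of degree $k\geq3$ with
discriminant $B_o$. If $k=4$, then $\Sym_4\to\Sym_3$ gives a simple
covering of degree $3$ with the same discriminant. So it suffices to prove
(b) for $k\neq4$: this excludes $k=3$, and with it $k=4$. By Lemma
\ref{extend}, $f'$ extends to $G$.

Let $\Pi\subset\PP^3$ be a general plane and $h_0\ni c$ the corresponding
hyperplane of $\PP^4$. Then $C=S_1\cap h_0$ is a smooth non-planar curve of
degree $m$, and $c$ is a general point of $h_0$. Let $M\simeq\PP^3$ be the
space of planes in $h_0$ and $D\subset M$ the dual surface of $C$. Then
$\check\Pi$ is identified with a general plane of $M$, and
$D\cap\check\Pi=T\cap\check\Pi$. By Zariski's hyperplane section theorem,
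our covering of $\check\Pi$ extends to a simple covering $X'\to M$ with
discriminant $D$.

Let $p\in C$ be a general point, with tangent line $\ell_p$. Let
$P\subset M$ be the set of planes through $p$, and $L\subset P$ the set of
planes through $\ell_p$. We use Kaji's theorem \cite{Ka}: in characteristic
zero, a general tangent line of a smooth non-planar curve does not meet the
curve again. Together with the trisecant lemma, it shows that the
projection from $p$ is a birational immersion of $C$ onto a plane curve of
degree $m-1$. The dual $B'$ of this curve has degree $2d-2$, and
$D|_P=2L+B'$.

Let us check the assumptions of Lemma \ref{sheets}. The osculating plane at
$p$ has contact three. If it were tangent at a second point, then by
differentiation this point would lie on $\ell_p$, which is excluded. So the
osculating plane is a point of type $(\mathrm{II})$. It also follows that
only finitely many osculating planes have a further tangency. Moreover,
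$\ell_p$ meets none of the inflectional tangent lines of $C$. Therefore
every other plane in $L$ has only simple tangencies, at points
$p_1=p,p_2,\dots,p_r$. There $D$ has $r$ smooth sheets, whose tangent planes
are dual to the $p_j$. Only the first sheet contains $L$, since
$p_j\notin\ell_p$ for $j>1$. If $r\leq2$, the local fundamental group is
abelian.

Let $r\geq3$. As $p$ moves, the plane in question describes a curve
$E\subset M$. The local monodromy group at a general point of $E$ can be
computed at a point $\ell\in E\cap\check\Pi$. This is a line in $\Pi$ with
$\delta(\ell)=r$. By Lemma \ref{foci}, $\ell=\Pi\cap\Pi_0$, where $\Pi_0$ is
the image of a hyperplane $h\ni c$ cutting a non-reduced divisor on $S$.
There are only finitely many such hyperplanes through $c$, because the
Gauss map of $\overline S$ contracts finitely many curves. As $c$ is
general, $h$ is a general member of a one-dimensional family $\{h_t\}$ of
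such hyperplanes, and $c$ is general in $h$.

This family is not a pencil. Indeed, for a pencil the multiple components
are fixed, by Bertini's Theorem. Then $E$, which near $\ell$ is the
intersection of the $r$ sheets, would be the pencil of planes $h_t\cap h_0$,
and its points of contact with $C$ would not move. So Lemma \ref{trope}
applies, and our point is of type $(\mathrm I)$.

Thus $L$ contains exactly one point of type $(\mathrm{II})$, and
$\widetilde L\cdot A\leq1$ on $Y$. Suppose that $Y$ is connected. Then
$\widetilde L\cdot A=1$ and $\widetilde L^2=1$, and Hodge's Index Theorem
gives
$$k=H^2\cdot\widetilde L^2\leq(H\cdot\widetilde L)^2=4.$$
So $k=3$, $H\cdot A=1$ and $A^2=0$. By Lemma \ref{scroll}, the class of $B'$
is $3$, whereas it equals $m-1\geq4$. Hence $Y$ is disconnected. One of
$L_1,L_2$ misses $A$, so $Y$ has a component of degree one. It is unique,
since $k\geq3$.

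Let $W=\{(p,\xi)\in C\times M\mid p\in\xi\}$. As $p$ varies, the components
of degree one sweep out a component of $W\times_MX'$ which is birational to
$W$. So the function field of $X'$ embeds in that of $W$ over
$\mathbb C(M)$. The monodromy group $\Sym_m$ of $W\to M$ is primitive, so
$X'\simeq W$ over $M$. In particular, the extension of $f'$ to $G$ agrees
with the incidence covering over a general line of $G$. By Zariski's theorem
and Lemma \ref{extend}, the loops in such a line generate
$\pi_1(G\setminus T)$. So the two coverings of $G$ are equivalent, and $f'$
is equivalent to $f$. This proves (b).

In the situation of (a), the surface $X$ is not a cone and $\deg X\geq4$,
because $B$ is irreducible of degree at least $8$. So $f'$ is a simple
covering, and (a) follows from (b).

\medskip
{\it Case $N=3$.} Let $f'$ be a general projection of a normal surface $X$.
Now $B$ is irreducible of degree $m(m-1)\geq20$, so $X$ is not a cone and
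$\deg X\geq5$. If $X$ does not lie in $\PP^3$, we apply (b) with the roles
of $S$ and $X$ interchanged. So let $X\subset\PP^3$. Then $\deg X=m$, and
$$h^0(X,H)\geq4,\qquad \chi(\mathcal O_X)=1+\binom{m-1}{3}\geq5 .$$

By Lemma \ref{extend}, $f'$ extends to $G$. There are only finitely many
simple coverings of $G$ with discriminant $T$, since $\pi_1(G\setminus T)$
is generated by $2d$ meridians. So we may shrink $U$, in a way depending
only on $S$, so that for each of them the preimages of the planes $P_o$,
$o\in U$, form a flat family of normal surfaces with constant $h^0(H)$.

Take a general line $\Delta\subset\PP^3$ through $o$. It meets $S$
transversally at a general point $p$. Pull the extension of $f'$ back to
$\alpha^{-1}(\Delta)$ and normalize. We get a flat family over $\Delta$
which has $X$ as a fibre. Its fibre $X_0$ over $p$ is a generically reduced
Cartier divisor on a normal variety, so it is reduced. We have
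\begin{equation}\label{limit}
h^0(X_0,H)\geq4,\qquad\chi(\mathcal O_{X_0})\geq5 .
\end{equation}

The surface $S$ is not ruled by lines, as otherwise it would be a smooth
scroll of degree at least $5$ in $\PP^3$. So, by the proof of Lemma
\ref{pencil}, Lemma \ref{sheets} applies to $P=P_p$. The two asymptotic
lines are of type $(\mathrm{II})$, and at the other points of $L$ the
hypersurface $T$ has normal crossings. The surface $Y$ is the normalization
of $X_0$. Near a general point of $L$, the two distinguished sheets of the
family are given by $w^2=s^2-\eps$, where $\eps$ is a parameter on $\Delta$.
Hence, outside a finite set, $X_0$ is obtained from $Y$ by gluing these two
sheets transversally along $L$.

Suppose that $Y$ is connected. By (\ref{limit}), there is a section $z$ of
$H$ on $X_0$ which is not a linear form on $P_p$. Its branches
$z_1,\dots,z_m$ are distinct, since the monodromy group of $Y$ is $\Sym_m$.
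Let $z_1,z_2$ belong to the distinguished sheets. They coincide on $L$, and
after subtracting a linear form we may assume that both vanish there. The
form $\prod_{i<j}(z_i-z_j)^2$ has degree $m(m-1)=2d$. It vanishes on $B'$
and vanishes twice on $L$. So it is an equation of $2L+B'$.

Let $s$ be a linear equation of $L$. Modulo $(\zeta,s)^3$ we have
$$\prod_i(\zeta-z_i)\equiv a_0\zeta^2+a_1s\zeta+a_2s^2,$$
where the $a_i$ are forms of degree $m-2$ on $L$ and
$a_0=\pm z_3\cdots z_m|_L$. Dividing the equation of $2L+B'$ by $s^2$ and
restricting to $L$, we see that $B'|_L$ is given by
$$(a_1^2-4a_0a_2)\;a_0^2\prod_{3\leq i<j}(z_i-z_j)^2=0 .$$
By Lemma \ref{pencil}, all points of $B'|_L$ are simple except for two double
points. Hence $m-2=\deg a_0\leq2$, a contradiction.

So $Y=Y_1\sqcup Y_2$. Suppose that neither component has degree one. By
Lemma \ref{sheets}, $L_i\cdot A=1$ and $L_i^2=0$ for $i=1,2$. By Lemma
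\ref{scroll}, $\chi(\mathcal O_{Y_i})\leq1$. The sheaf $\mathcal O_{X_0}$
has finite colength in the structure sheaf of the union of $Y_1$ and $Y_2$
glued along $L$. Therefore
$$\chi(\mathcal O_{X_0})\leq
\chi(\mathcal O_{Y_1})+\chi(\mathcal O_{Y_2})-\chi(\mathcal O_L)\leq1,$$
which contradicts (\ref{limit}).

Thus $Y$ has a unique component of degree one for general $p\in S$. As in
the previous case, these components give a dominant rational map over $G$
from the incidence covering to the extension of $f'$. It is an isomorphism
because $\Sym_m$ is primitive. Restricting to $P_o$, we find that $f'$ is
equivalent to $f$. \qed

\begin{cor}
Let $S_i\subset\PP^{N_i}$, $i=1,2$, be normal surfaces embedded by complete
linear systems, where $S_1$ is not a cone and $\deg S_1\geq5$. If general
projections $f_1$ and $f_2$ of these surfaces have the same discriminant
curve, then $N_1=N_2$, and some projective transformation takes $S_1$ to
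$S_2$ and $f_1$ to $f_2$.
\end{cor}

\begin{proof}
The isomorphism given by Theorem \ref{main} identifies the sheaves
$f_i^*\mathcal O_{\PP^2}(1)$, and hence their spaces of sections.
\end{proof}

For smooth surfaces, the theorem of \cite{Ku2} is strengthened as follows:
no condition on the second covering is needed at the nodes and cusps.

\begin{cor}\label{smooth}
Let $S\subset\PP^N$ be a smooth surface of degree $m\geq5$, and let
$f:S\to\PP^2$ be a linear projection which is a generic covering, with
discriminant curve $B$. Then $f$ and the double plane are the only simple
coverings with discriminant $B$.
\end{cor}

\begin{proof}
The discriminant curves of these projections form a connected equisingular
family \cite{Ku2}, so we may assume that $f$ is general. For $N\geq4$ apply
Theorem \ref{main}.

For $N=3$, Moishezon \cite{Mo} proved that $\pi_1(\PP^2\setminus B)$ is the
braid group on $m$ strings modulo its center, the standard generators being
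meridians. Let $\tau_1,\dots,\tau_{m-1}$ be transpositions satisfying the
braid relations. If two consecutive ones commute, then all of them are
equal, and we get the double plane. Otherwise they are pairwise distinct,
because for $m\geq5$ and $|i-j|\geq2$ some $\tau_l$ commutes with exactly
one of $\tau_i,\tau_j$. Then $\tau_i=(i,i+1)$ after renumbering the sheets.
So there is only one simple covering of degree greater than two.
\end{proof}

\end{document}
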